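\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Coprime Sets and Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum coprime number $\pr(G)$ of a graph $G$ is the least $N$ such that the vertices can be given distinct labels from $\{1,\dots,N\}$ with adjacent labels coprime. Asplund and Fox asked for its value on complete bipartite graphs. We answer this question asymptotically, by proving a formula for $\pr(K_{m,n})$ that is accurate to a factor $1+o(1)$ uniformly for $1\le m\le n$. In particular, $\pr(K_{n,n})\sim n\sqrt{(\log n)/\kappa}$.

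The main step reduces the problem to an extremal problem for a Poisson process, and $\kappa$ is the value of that problem. We prove that $1\le\kappa\le 3/2$, but we do not evaluate $\kappa$. For the analogous problem about infinite sets we find the exact constant, which is $1/\pi$.
\end{abstract}

\section{Introduction}

Two people take numbers from a pile containing $1,2,\dots,N$. No number taken by one of them may share a prime factor with a number taken by the other. Thus whoever takes $6$ denies the other every multiple of $2$ and every multiple of $3$. If one person needs $m$ numbers and the other needs $n$, how large must the pile be? This question is usually phrased in terms of graph labeling. We write $[N]=\{1,\dots,N\}$.

\begin{defi}
The {\bf minimum coprime number} $\pr(G)$ of a graph $G$ is the least $N$ for which there is an injection $V(G)\to[N]$ that sends adjacent vertices to coprime integers. The graph is {\bf prime} if $\pr(G)=|V(G)|$.
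\end{defi}

\noindent
Fu and Huang \cite{FH} determined which complete bipartite graphs are prime. Berliner et al.\ \cite{Ber} began the study of $\pr(K_{n,n})$ and computed its first values, for example $\pr(K_{12,12})=32$. They also report a computation by Heinz for $n\le 23$. Several other families, including random graphs, were treated in \cite{AF,Lee}. The complete bipartite case was left open.

\begin{ques}[Asplund and Fox {\cite[Question 3]{AF}}]\label{q}
Is there a formula for $\pr(K_{n,n})$? More generally, what is $\pr(K_{m,n})$ when $K_{m,n}$ is not prime?
\end{ques}

\noindent
We give an asymptotic answer that covers all $m$ and $n$.

\begin{thm}\label{thm:main}
Let $\kappa$ and $\Phi$ be the constant and the function defined in \eqref{kappa}. As $n\to\infty$, uniformly for $1\le m\le n$,
\[ \pr(K_{m,n})=(1+o(1))\,n\,\Phi\Big(\frac{m\log n}{n}\Big). \]
The function $\Phi$ is continuous on $(0,\infty)$, it satisfies
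\[ \max\{1,\sqrt{\lambda/\kappa}\}\le\Phi(\lambda)\le\max\{1,\sqrt\lambda\}, \]
and $\Phi(\lambda)\sim\sqrt{\lambda/\kappa}$ as $\lambda\to\infty$. In particular,
\[ \pr(K_{n,n})\sim\kappa^{-1/2}\,n\sqrt{\log n}. \]
\end{thm}

\noindent
This falls short of a closed form: $\kappa$ and $\Phi$ are given by a variational problem that we have not solved. The next theorem places $\kappa^{-1/2}$ between $0.816$ and $1$.

The proof rests on an extremal problem about sets of integers.

\begin{defi}
Sets $A,B$ of positive integers form a {\bf coprime pair} if $\gcd(a,b)=1$ for all $a\in A$ and $b\in B$. Let $M(N)$ be the maximum of $|A||B|$ over coprime pairs $A,B\subseteq[N]$.
\end{defi}

\noindent
In a coprime pair the products $ab$ are distinct, so Szemer\'edi's solution \cite{Sz} of a problem of Erd\H{o}s gives $M(N)\ll N^2/\log N$. Hall's bound for sifted sets \cite{Hall}, applied to each of the two sets, gives the constant $e^\gamma+o(1)$, where $\gamma$ is Euler's constant and $e^\gamma=1.781\ldots$. Taking $B$ to consist of large primes gives the familiar lower bound $(1+o(1))N^2/\log N$. So the order of magnitude is classical. We prove an asymptotic formula and lower the upper constant.

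\begin{thm}\label{thm:M}
We have $M(N)\sim\kappa N^2/\log N$, and $1\le\kappa\le 3/2$.
\end{thm}

\noindent
We conjecture that $\kappa=1$, which would give $\Phi(\lambda)=\max\{1,\sqrt\lambda\}$. If one coprime pair has to serve at all scales, we can find the constant exactly. Write $A(x)=|A\cap[1,x]|$.

\begin{thm}\label{thm:inf}
Every coprime pair $A,B$ satisfies
\[ \liminf_{x\to\infty}\frac{A(x)B(x)\log x}{x^2}\le\frac1\pi, \]
and equality holds for some pair.
\end{thm}

Replacing the primes by a continuous model is an idea of Wirsing \cite{Wir}, developed for extremal problems by Granville and Soundararajan \cite{GS1,GS2}. Our coupling of the primes with a Poisson process is of the kind used by Arratia \cite{Arr}. The difficulty here is that two complementary sets of primes must be modeled at once, and the model is sensitive to the exact positions of the small primes. We show that this sensitivity can affect only one of the two sets.

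Section~2 sets up the model and compares it with the integers. Section~3 deduces Theorems~\ref{thm:M} and~\ref{thm:main}, and Section~4 contains the proof of Theorem~\ref{thm:inf}.

\section{The comparison theorem}

We put $L=\log N$, and $p$ always denotes a prime. For a set $P$ of primes, $P'$ is the set of all other primes, and $S(P)$ is the set of positive integers with all prime factors in $P$. Let
\[ \Psi(x,P)=|S(P)\cap[1,x]|,\qquad Z(P)=\prod_{p\in P,\ p\le N}\Big(1-\frac1p\Big)^{-1}, \]
and define the normalized count
\[ w(P)=\frac{\Psi(N,P)\,L}{N Z(P)}. \]
Every coprime pair has $A\subseteq S(P)$ and $B\subseteq S(P')$ for some $P$, namely the set of primes that divide an element of $A$. Mertens' theorem gives $Z(P)Z(P')\sim e^\gamma L$. Hence, uniformly in $P$,
\begin{equation}\label{counts}
\Psi(N,P)\sim\frac{e^\gamma w(P)}{Z(P')}\,N,\qquad
\Psi(N,P)\Psi(N,P')\sim e^\gamma w(P)w(P')\frac{N^2}{L}.
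\end{equation}

Let $\nu$ be the measure $dt/t$ on $(0,\infty)$, and take a Poisson process with intensity $\nu$. For a bounded measurable set $D$, let $X_D$ be the sum of the points of the process that lie in $D$. Its mean is the Lebesgue measure of $D$, so it is finite almost surely.

\begin{defi}
A {\bf pattern} is a set $E\subseteq(0,1]$ that is a finite union of intervals $(a,b]$, one of which has $a=0$. We put $E'=(0,1]\setminus E$ and
\[ \alpha(E)=\Prob(1-X_E\in E),\qquad \alpha(E')=\Prob(1-X_{E'}\in E'), \]
\[ \rho(E)=e^{\gamma-\nu(E')}\alpha(E),\qquad J(E)=e^\gamma\alpha(E)\alpha(E'). \]
With $E$ ranging over the patterns that have $J(E)>0$, we define, for $\lambda>0$,
\begin{equation}\label{kappa}
\kappa=\sup_E J(E),\qquad
\Phi(\lambda)=\inf_E\,\max\Big\{\frac1{\rho(E)},\ \sqrt{\frac{\lambda}{J(E)}}\Big\}.
\end{equation}
\end{defi}

Patterns and sets of primes can imitate each other in the following sense.

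\begin{thm}\label{thm:comp}\leavevmode
\begin{enumerate}
\item[(a)] Let $\eps>0$ and let $N$ be sufficiently large in terms of $\eps$. For every $P$ with $Z(P)\ge Z(P')$ there is a pattern $E$ such that
\[ w(P)\le\alpha(E)+\eps,\qquad w(P')\le\alpha(E')+\eps,\qquad e^{\nu(E')}\le(1+\eps)Z(P'). \]
\item[(b)] Fix a pattern $E$, let $W=W(N)$ satisfy $1\le W\ll\sqrt L$, and put
\[ P=\{p:\ (\log p)/L\in E\}\setminus(L,L^W]. \]
Then $w(P)\to\alpha(E)$, $w(P')\to\alpha(E')$ and $Z(P')\sim We^{\nu(E')}$ as $N\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
By \eqref{counts}, the set $P$ in part (b) satisfies
\begin{equation}\label{realize}
\Psi(N,P)=(\rho(E)+o(1))\frac NW,\qquad \Psi(N,P)\Psi(N,P')=(J(E)+o(1))\frac{N^2}{L}.
\end{equation}
So $W$ lets us trade the size of one set against the size of the other while keeping their product. The case $W=1$ shows that $\rho(E)\le1$.
\end{rem}

The proof uses two lemmas and a sharp form of Mertens' theorem. Put
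\[ \psi(x,P)=\sum_{p^j\le x,\ p\in P}\log p,\qquad F(x,P)=\sum_{k\le x,\ k\in S(P)}\frac1k. \]
The first lemma is a standard consequence of Chebyshev's identity. Its second assertion is Hall's inequality \cite{Hall}.

\begin{lem}\label{lem:cheb}
Uniformly in $P$ and $x\ge2$,
\begin{equation}\label{cheb}
\Psi(x,P)\log x=\sum_{k\in S(P)}\psi(x/k,P)+O\Big(\frac{xF(x,P)}{\log x}\Big).
\end{equation}
Moreover, as $x\to\infty$, uniformly in $P$,
\begin{equation}\label{hall}
\Psi(x,P)\le(1+o(1))\frac{xF(x,P)}{\log x}.
\end{equation}
\end{lem}

\noindent
The second lemma says that a bounded shift hardly changes the law of $X_D$ when $D$ is large.

\begin{lem}\label{lem:shift}
Fix $K>0$. Let $L$ be large, and let $D\subseteq[1,2L]$ be measurable with $\nu(D)\ge\frac25\log L$. For all $|s|\le K$ and all Borel sets $C$,
\[ |\Prob(X_D+s\in C)-\Prob(X_D\in C)|\ll_K(\log L)^{-1/2}. \]
\end{lem}

\begin{fact}[See \cite{RS}]\label{fact}
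Let $\ell(x)=e^{-\gamma}\prod_{p\le x}(1-1/p)^{-1}$. Then $\ell(x)=\log x+O(1/\log x)$ for $x\ge2$.
\end{fact}

We first deduce Theorem~\ref{thm:comp} and then return to the lemmas. Let $e_p$ be independent random nonnegative integers with $\Prob(e_p\ge j)=p^{-j}$. Put
\[ R_P=\sum_{p\in P,\ p\le N}e_p\log p,\qquad h_P(u)=e^{-u}\psi(e^u,P). \]
The function $h_P$ vanishes for $u\le0$ and is bounded by an absolute constant. For $k\in S(P)\cap[N]$ we have $\Prob(R_P=\log k)=1/(kZ(P))$. Since $F(N,P)\le Z(P)$, formula \eqref{cheb} gives
\begin{equation}\label{prob}
w(P)=\Ex\,h_P(L-R_P)+O(1/L).
\end{equation}
In particular $w(P)\ll1$.

\begin{proof}[Proof of Theorem~\ref{thm:comp}(a)]
Let $z$ be a large constant and put $K=(\log z)^2$. In this proof, $a\lesssim b$ means $a\le b+O(1/\log z)+o(1)$. The implied constant is absolute, and the term $o(1)$ tends to zero as $N\to\infty$ for fixed $z$, uniformly in $P$.

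Give each prime $p$ the interval $I_p=((1-1/p)\ell(p),\,\ell(p)]$. Consecutive primes receive adjacent intervals. The interval $I_p$ has length $\ell(p)/p$, and $\nu(I_p)=-\log(1-1/p)$. By Fact~\ref{fact},
\begin{equation}\label{near}
t=\log p+O(1/\log p)\quad\text{for all }t\in I_p.
\end{equation}
Let $D$ be the union of the $I_p$ with $p\in P$ and $z<p\le N$, and define $D'$ in the same way from $P'$. These two sets partition $(\ell(z),\ell(N)]$.

\medskip\noindent{\bf Step 1: replacing $h_P$.}
Let $\xi$ be an exponential variable of mean $1$, independent of everything else, and put
\[ H(u)=\Prob(u-\xi\in D)=\int_{D\cap(-\infty,u]}e^{t-u}\,dt. \]
Then $0\le H\le1$. Also $H$ is $1$-Lipschitz, because $H'=1_D-H$ almost everywhere. Suppose that $2\log z\le u\le L$. The primes up to $z$ and the higher prime powers contribute $O(1/z)$ to $h_P(u)$. For $p>z$, \eqref{near} gives
\[ \int_{I_p}e^t\,dt=(1+O(1/\log z))\log p. \]
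We sum this over $p\in P\cap(z,e^u]$ and use $\ell(e^u)=u+O(1/\log z)$. The result is $h_P(u)=H(u)+O(1/\log z)$.

The remaining nonnegative values of $u$ are unlikely to occur:
\[ \Prob(0\le L-R_P<2\log z)\le\frac{z^2\Psi(N,P)}{NZ(P)}=\frac{z^2w(P)}{L}=o(1). \]
So \eqref{prob} gives $w(P)\lesssim\Ex\,H(L-R_P)$.

\medskip\noindent{\bf Step 2: replacing $R_P$.}
Both $e_p$ and the number of Poisson points in $I_p$ vanish with probability $1-1/p$. Each of them exceeds $1$ with probability $O(p^{-2})$. For $p>z$ we couple them, independently for different primes, so that they vanish together. With probability $1-O(1/z)$ none of these variables exceeds $1$. In that case \eqref{near} gives
\[ \Big|\sum_{p\in P,\ z<p\le N}e_p\log p-X_D\Big|\ll\sum_{p>z}\frac{1_{e_p\ge1}}{\log p}. \]
The right side has expectation $O(1/\log z)$. Put $\sigma=\xi+\sum_{p\in P,\,p\le z}e_p\log p$. The Lipschitz property of $H$ now gives
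\[ w(P)\lesssim\Prob(L-\sigma-X_D\in D). \]
The variable $\sigma$ is nonnegative and independent of $X_D$, and its mean is $O(\log z)$. So $\Prob(\sigma>K)\ll1/\log z$. Everything so far applies equally to $P'$. Hence there are numbers $s,s'\in[0,K]$ such that
\begin{equation}\label{twoshifts}
w(P)\lesssim\Prob(L-s-X_D\in D),\qquad w(P')\lesssim\Prob(L-s'-X_{D'}\in D').
\end{equation}

\noindent{\bf Step 3: aligning the two shifts.}
Since $Z(P)\ge Z(P')$, we have
\[ \nu(D)=\log Z(P)-O_z(1)\ge\tfrac12\log L-O_z(1). \]
Thus Lemma~\ref{lem:shift} applies to $D$, with $2K$ in place of $K$. Put $T=L-s'$ and $D_0=(0,\ell(z)]$. The variable $X_{D_0}$ is independent of $X_D$ and has mean $\ell(z)$, so it exceeds $K$ with probability $O(1/\log z)$. Conditioning on $X_{D_0}$ and using the lemma, we turn \eqref{twoshifts} into
\[ w(P)\lesssim\Prob(T-X_{D_0\cup D}\in D),\qquad w(P')\lesssim\Prob(T-X_{D'}\in D'). \]

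Let $E_1=(D_0\cup D)\cap(0,T]$ and $E_2=(0,T]\setminus E_1$. These sets differ from $D_0\cup D$ and $D'$ only between $T$ and $\ell(N)$. That interval has $\nu$-measure $O(K/L)$, so with probability $1-o(1)$ it contains no Poisson point. Also $D\cap(0,T]\subseteq E_1$ and $D'\cap(0,T]\subseteq E_2$. Therefore
\[ w(P)\lesssim\Prob(T-X_{E_1}\in E_1),\qquad w(P')\lesssim\Prob(T-X_{E_2}\in E_2), \]
and $\nu(E_2)\le\nu(D')+o(1)\le\log Z(P')+o(1)$.

The measure $\nu$ is invariant under dilation. So the pattern $E=E_1/T$ has the required properties once $z$, and then $N$, are large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}(b)]
The set $E'$ is bounded away from zero, and $L^W=N^{o(1)}$. So the formula for $Z(P')$ follows from Mertens' theorem. For fixed $s>0$,
\[ -\log\Ex\,e^{-sR_P/L}=\sum_{p\in P,\ p\le N}\ \sum_{j\ge1}\frac{1-p^{-js/L}}{jp^j}. \]
The terms with $j\ge2$ contribute $O(1/L)$. Adding or removing primes up to $L^W$ changes the sum by $O(W(\log L)/L)=o(1)$. Since $\sum_{p\le x}(\log p)/p=\log x+O(1)$, the sum converges to
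\[ \int_E\frac{1-e^{-st}}{t}\,dt=-\log\Ex\,e^{-sX_E}. \]
Hence $R_P/L\to X_E$ in distribution. Likewise $R_{P'}/L\to X_{E'}$.

Let $Y$ be the finite set of endpoints, other than $1$, of the intervals of $E$. Fix $\eta>0$. By the prime number theorem, $h_P(uL)\to1_E(u)$ and $h_{P'}(uL)\to1_{E'}(u)$, uniformly over those $u\le1$ at distance at least $\eta$ from $Y$. This includes $u=1$, because $h_P(uL)$ involves only primes up to $N^u$.

As $\nu$ has a density, $X_E$ and $X_{E'}$ have no atoms away from $0$. So $1-X_E$ and $1-X_{E'}$ avoid $Y$ almost surely. We now let $N\to\infty$ in \eqref{prob}, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cheb}]
We omit $P$ from the notation. Summing $\log a=\sum_{p^j\mid a}\log p$ gives
\[ \sum_{a\le x,\ a\in S}\log a=\sum_{k\in S}\psi(x/k). \]
Since $\psi(y)\ll y$, the right side is $O(xF(x))$. Treating $a\le\sqrt x$ separately, we obtain $\Psi(x)\ll xF(x)/\log x$. Consequently
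\[ \Psi(x)\log x-\sum_{a\le x,\ a\in S}\log a=\int_1^x\frac{\Psi(t)}{t}\,dt\ll\frac{xF(x)}{\log x}, \]
which proves \eqref{cheb}.

By the prime number theorem, the terms of \eqref{cheb} with $k\le x/\sqrt{\log x}$ contribute at most $(1+o(1))xF(x)$. The other terms contribute $O(\Psi(x)\sqrt{\log x})=o(xF(x))$. This proves \eqref{hall}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We may assume that $s>0$. Moving a subset of $[1,2L]$ to the right by at most $K$ changes its $\nu$-measure by at most $\int_1^\infty Kt^{-2}\,dt=K$. So each of the three sets
\[ (D-js/2)\cap[1,2L],\qquad j=0,1,2, \]
has measure at least $\frac25\log L-O_K(1)$. They lie in an interval of measure $\log(2L)$. Hence two of them overlap in measure at least $\frac1{15}\log L-O_K(1)$. This gives a number $\delta\in\{s/2,s\}$ and a set $D_1$ such that
\[ D_1\subseteq D,\qquad D_1+\delta\subseteq D,\qquad \Lambda:=\nu(D_1)\gg\log L. \]

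Let $n_1$ and $n_2$ count the Poisson points in $D_1$ and $D_1+\delta$, and let $\varphi=1_C$. The Mecke equation \cite[Theorem 4.1]{LP} gives
\begin{align*}
\Ex[n_1\varphi(X_D+\delta)]&=\int_{D_1}\Ex\,\varphi(X_D+t+\delta)\,\frac{dt}{t},\\
\Ex[n_2\varphi(X_D)]&=\int_{D_1}\Ex\,\varphi(X_D+t+\delta)\,\frac{dt}{t+\delta}.
\end{align*}
The right sides differ by at most $K$. Each $n_i$ is a Poisson variable with mean between $\Lambda-K$ and $\Lambda$, so $\Ex|n_i-\Lambda|\le\sqrt\Lambda+K$. It follows that
\[ \Lambda\,|\Ex\,\varphi(X_D+\delta)-\Ex\,\varphi(X_D)|\le2\sqrt\Lambda+3K. \]
This holds for every $C$. We apply it once if $\delta=s$ and twice if $\delta=s/2$.
\end{proof}

\section{Labeling complete bipartite graphs}

We now prove Theorems~\ref{thm:M} and~\ref{thm:main}. Both proofs use the patterns $E_\eta=(0,1-\eta]$ with $0<\eta<1/2$.

The number of integers in $[N]$ with no prime factor above $N^{1-\eta}$ is
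\[ N-\sum_{N^{1-\eta}<p\le N}\lfloor N/p\rfloor=(1+\log(1-\eta)+o(1))N. \]
By \eqref{realize} with $W=1$, this determines $\rho(E_\eta)$. Next, $1-X_{E_\eta'}\in E_\eta'$ holds exactly when $E_\eta'$ contains no Poisson point. So $\alpha(E_\eta')=e^{-\nu(E_\eta')}$, and
\begin{equation}\label{example}
J(E_\eta)=\rho(E_\eta)=1+\log(1-\eta)\longrightarrow1\quad\text{as }\eta\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
We have $M(N)=\max_P\Psi(N,P)\Psi(N,P')$, and by symmetry we may require $Z(P)\ge Z(P')$. Theorem~\ref{thm:comp}(a) and \eqref{counts} give $M(N)\le(\kappa+o(1))N^2/L$. The reverse inequality follows from \eqref{realize}, and $\kappa\ge1$ follows from \eqref{example}.

To prove that $\kappa\le3/2$, put $Q=\sqrt N/L$, $F=F(Q,P)$ and $F'=F(Q,P')$. We give two bounds, both uniform in $P$. The first is strong when $FF'$ is large, and the second when it is small.

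\medskip\noindent{\bf First bound.}
The elements of $S(P)$ avoid the zero class modulo each prime of $P'$. The large sieve \cite{MV} therefore gives
\[ \Psi(N,P)\le(N+Q^2)\Big(\sum_{q\le Q,\ q\in S(P')}\frac{\mu^2(q)}{\phi(q)}\Big)^{-1}. \]
For squarefree $q$, the number $1/\phi(q)$ is the sum of $1/k$ over all $k$ with the same prime factors as $q$. So the sum over $q$ is at least $F'$. Combining this with the corresponding bound for $P'$, we get
\begin{equation}\label{first}
\Psi(N,P)\Psi(N,P')\le(1+o(1))\frac{N^2}{FF'}.
\end{equation}

\noindent{\bf Second bound.}
Let
\[ U(x)=\int_1^x\frac{\Psi(t,P)}{t^2}\,dt=F(x,P)-\frac{\Psi(x,P)}{x}. \]
For $x\ge Q$, inequality \eqref{hall} shows that $U(x)\sim F(x,P)$. It also shows that $U'(x)/U(x)\le(1+o(1))/(x\log x)$ almost everywhere. Integrating this and using \eqref{hall} again, we find that for $Q\le x\le N$,
\[ F(x,P)\le(1+o(1))\frac{F\log x}{\log Q},\qquad \Psi(x,P)\le(1+o(1))\frac{xF}{\log Q}. \]

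Now take $x=N$ in \eqref{cheb}. The error term is $o(NF)$, and the terms with $k\le Q$ contribute at most $(1+o(1))NF$. The terms with $k>Q$ contribute at most
\[ \sum_{p^j<N/Q,\ p\in P}\Psi(N/p^j,P)\log p\le(1+o(1))NF\tau, \]
where
\[ \tau=\frac1{\log Q}\sum_{p^j<N/Q,\ p\in P}\frac{\log p}{p^j}. \]
Thus $\Psi(N,P)\le(1+o(1))(1+\tau)NF/L$. Define $\tau'$ in the same way from $P'$. Each prime belongs to just one of the two sets, so $\tau+\tau'=1+o(1)$. Hence $(1+\tau)(1+\tau')\le9/4+o(1)$, and
\begin{equation}\label{second}
\Psi(N,P)\Psi(N,P')\le\Big(\frac94+o(1)\Big)\frac{N^2FF'}{L^2}.
\end{equation}
The geometric mean of the bounds \eqref{first} and \eqref{second} is $(3/2+o(1))N^2/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the properties of $\Phi$. It is nondecreasing, and $\Phi(\lambda)/\sqrt\lambda$ is nonincreasing, so it is continuous. The lower bound follows from $\rho(E)\le1$ and $J(E)\le\kappa$, and the upper bound follows from \eqref{example}. For each fixed $E$ with $J(E)>0$, we have $\Phi(\lambda)\le\sqrt{\lambda/J(E)}$ when $\lambda$ is large. Hence $\Phi(\lambda)\sim\sqrt{\lambda/\kappa}$.

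Put $\lambda=m(\log n)/n$. It is enough to prove the asymptotic formula along sequences in which $n\to\infty$ and $\lambda$ tends to a limit $\lambda_0\in[0,\infty]$.

\medskip\noindent{\bf Upper bound.}
Fix $\eps>0$ and a pattern $E$ with $J(E)>0$. Let
\[ N=\Big\lceil(1+\eps)\,n\max\Big\{\frac1{\rho(E)},\sqrt{\frac\lambda{J(E)}}\Big\}\Big\rceil,\qquad W=\frac{\rho(E)N}{(1+\eps)n}. \]
Since $\lambda\le\log n$, we have $L\sim\log n$ and $1\le W\ll\sqrt L$. By \eqref{realize} there is a set $P$ with $\Psi(N,P)\sim(1+\eps)n$ and
\[ \Psi(N,P')\sim\frac{J(E)N^2}{(1+\eps)nL}\ge(1+\eps-o(1))m. \]
The last count also tends to infinity, so it eventually exceeds $m$. We label the side of size $n$ from $S(P)\cap[N]$. We label the side of size $m$ from $S(P')\cap[N]$, avoiding the label $1$. This shows that $\pr(K_{m,n})\le N$.

It remains to choose $E$. If $0<\lambda_0<\infty$, we take a pattern that nearly attains the infimum defining $\Phi(\lambda_0)$. If $\lambda_0=0$, we take $E_\eta$ with $\eta$ small. If $\lambda_0=\infty$, we take a pattern with $J(E)$ close to $\kappa$. In each case we conclude that $\pr(K_{m,n})\le(1+o(1))n\Phi(\lambda)$.

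\medskip\noindent{\bf Lower bound.}
Now let $N=\pr(K_{m,n})$. Then $N\ge n$, and some $P$ has $\Psi(N,P)\ge n$ and $\Psi(N,P')\ge m$.

\smallskip\noindent{\bf Case 1:} $\lambda_0=0$. Here $\Phi(\lambda)=1$ eventually, and the bound $N\ge n$ suffices.

\smallskip\noindent{\bf Case 2:} $\lambda_0=\infty$. Theorem~\ref{thm:M} gives $mn\le(\kappa+o(1))N^2/\log n$. So $N\ge(1-o(1))n\sqrt{\lambda/\kappa}$, as required.

\smallskip\noindent{\bf Case 3:} $0<\lambda_0<\infty$. The upper bound gives $N\ll n$. Since $w(P)\ll1$, it follows from \eqref{counts} that $Z(P')\ll1$. In particular, $Z(P)\ge Z(P')$ for large $n$. Fix a small $\eps>0$, and let $E$ be the pattern from Theorem~\ref{thm:comp}(a). Then \eqref{counts} gives
\[ \frac nN\le\rho(E)+O(\eps),\qquad \frac{\lambda n^2}{N^2}\le\frac{mnL}{N^2}\le J(E)+O(\eps). \]
The quantities $n/N$ and $\lambda n^2/N^2$ are bounded below by positive constants that depend only on $\lambda_0$. Hence $J(E)>0$ and $\Phi(\lambda)\le(1+O_{\lambda_0}(\eps))N/n$. Since $\eps$ is arbitrary, the proof is complete.
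\end{proof}

\section{Coprime pairs of infinite sets}

Here we prove Theorem~\ref{thm:inf}. Enlarging the sets if necessary, we may assume that $A=S(P)$ and $B=S(P')$. For $s=\sigma+it$ with $1<\sigma\le2$, put
\[ \zeta_A(s)=\sum_{a\in A}a^{-s}=s\int_1^\infty A(x)x^{-s-1}\,dx, \]
and define $\zeta_B$ likewise. Unique factorization gives $\zeta_A\zeta_B=\zeta$. By Parseval's identity,
\[ \int_1^\infty\frac{A(x)B(x)}{x^{2\sigma+1}}\,dx
=\frac1{2\pi}\int_{-\infty}^\infty\frac{\zeta_A(s)\overline{\zeta_B(s)}}{|s|^2}\,dt
\le\frac1{2\pi}\int_{-\infty}^\infty\frac{|\zeta(s)|}{|s|^2}\,dt. \]
In this strip $\zeta(s)=(s-1)^{-1}+O(\log(2+|t|))$. So the right side is at most
\[ \frac1{2\pi}\int_{-1}^1\frac{dt}{|\sigma-1+it|}+O(1)=\frac1\pi\log\frac1{\sigma-1}+O(1). \]
Suppose that $A(x)B(x)\ge cx^2/\log x$ for all $x\ge x_0$, where $x_0\ge2$. Then the left side is at least
\[ c\int_{\log x_0}^\infty e^{-2(\sigma-1)u}\,\frac{du}u=c\log\frac1{\sigma-1}+O_{c,x_0}(1). \]
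Letting $\sigma\to1$ shows that $c\le1/\pi$.

For the case of equality, let $P$ be the set of primes congruent to $1$ modulo $4$. Wirsing \cite{Wir61} proved that any set $P_0$ of primes with relative density $\theta>0$ satisfies
\[ \Psi(x,P_0)\sim\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\,\frac x{\log x}\prod_{p\in P_0,\ p\le x}\Big(1-\frac1p\Big)^{-1}. \]
We apply this to $P$ and $P'$ with $\theta=1/2$ and multiply the results. Mertens' theorem and the identity $\Gamma(1/2)^2=\pi$ then give $A(x)B(x)\sim x^2/(\pi\log x)$. \qed

\begin{thebibliography}{99}

\bibitem{Arr} R. Arratia, On the amount of dependence in the prime factorization of a uniform random integer, in \emph{Contemporary Combinatorics}, Bolyai Soc. Math. Stud. 10 (2002), 29--91.

\bibitem{AF} J. Asplund and N. B. Fox, Minimum coprime labelings for operations on graphs, arXiv:1707.04471.

\bibitem{Ber} A. H. Berliner, N. Dean, J. Hook, A. Marr, A. Mbirika and C. D. McBee, Coprime and prime labelings of graphs, arXiv:1604.07698.

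\bibitem{FH} H.-L. Fu and K.-C. Huang, On prime labellings, \emph{Discrete Math.} 127 (1994), 181--186.

\bibitem{GS1} A. Granville and K. Soundararajan, The spectrum of multiplicative functions, \emph{Ann. of Math.} 153 (2001), 407--470.

\bibitem{GS2} A. Granville and K. Soundararajan, The number of unsieved integers up to $x$, \emph{Acta Arith.} 115 (2004), 305--328.

\bibitem{Hall} R. R. Hall, Halving an estimate obtained from Selberg's upper bound method, \emph{Acta Arith.} 25 (1974), 347--351.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Lee} C. Lee, Minimum coprime graph labelings, arXiv:1907.12670.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, The large sieve, \emph{Mathematika} 20 (1973), 119--134.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

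\bibitem{Sz} E. Szemer\'edi, On a problem of P. Erd\H{o}s, \emph{J. Number Theory} 8 (1976), 264--270.

\bibitem{Wir61} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen, \emph{Math. Ann.} 143 (1961), 75--102.

\bibitem{Wir} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 411--467.

\end{thebibliography}
\end{document}
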